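\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal Sobolev Regularity for 2D Stochastic Navier-Stokes Equations with Transport and Stretching Noise on Bounded Domains}
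\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much Sobolev regularity is propagated by the 2D Navier-Stokes equation with transport and stretching noise, free boundary condition and dissipation $A^\beta$, $\beta\in\N$, on an arbitrary smooth bounded domain. If the noise fields lie in $W^{2k,2}_0$, then data in $D(A^{s/2})$ give global solutions in $C_tW^{s,2}\cap L^2_tW^{s+\beta,2}$ for all $1\le s<2\min\{k,\beta\}+\frac72$. On every domain this fails at the endpoint. Goodair had obtained order $m$ on convex domains with $\beta=m-1$. Our result shows that the ordinary viscosity suffices exactly when $m\le5$, and that beyond this the least sufficient integer power is $\lceil (m-3)/2\rceil$. The limitation is present even for one smooth noise field supported in a small interior ball. We also show that for every other Navier condition solutions need not belong to $L^2_tW^{5/2,2}$, and that for the no-slip condition a local strong solution need not exist.
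\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subject of this paper is the regularity up to the boundary of solutions to
\begin{equation}\label{strat}
du+\left(\PP\LL_uu+\nu A^\beta u\right)dt+\sum_{i=1}^\infty\PP B_iu\circ dW^i=0
\end{equation}
on a smooth bounded domain $\OO\subset\R^2$. Here $u$ is the velocity of an incompressible fluid, $\LL_u=u\cdot\nabla$, $\PP$ is the Leray Projector, $A=-\PP\Delta$ is the Stokes Operator, $\nu>0$ and $\beta\in\N$. The Navier-Stokes equation is the case $\beta=1$, and the equation is called hyperdissipative if $\beta>1$. The noise is Holm's Stochastic Advection by Lie Transport \cite{Holm}: the $W^i$ are independent Brownian Motions and $B_iu=\LL_{\xi_i}u+\sum_ju^j\nabla\xi_i^j$, for given divergence-free fields $\xi_i$ tangent to $\partial\OO$. Let $\nn$, $\iota$ and $\kappa$ be the normal, tangent and curvature of $\partial\OO$. The Navier boundary conditions with friction coefficient $\alpha$ can be written as
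\begin{equation}\label{navier}
u\cdot\nn=0,\qquad \curl u=(2\kappa-\alpha)\,u\cdot\iota\qquad\text{on }\partial\OO,
\end{equation}
see \cite[Lemma 2.1]{CMR}. Unless we say otherwise we take $\alpha=2\kappa$, which is the free boundary condition.

On the torus there is no upper limit to the smoothness of solutions with noise of this type \cite{AVns,Gmain}, and closed high order estimates are available even without viscosity \cite{Geuler}. With a boundary, Goodair constructed global solutions in $C_tW^{1,2}\cap L^2_tW^{2,2}$ under Navier conditions \cite{Gnavier}. The closest work to ours is the sequel \cite{Gmain}. Its main theorem concerns the free boundary condition on a convex domain. For an integer $m\ge2$, data in $D(A^{m/2})$ and fields $\xi_i\in W^{m+1,2}_0$, it gives a solution in $C_tW^{m,2}\cap L^2_tW^{m+\beta,2}$ provided that $\beta=m-1$. The Navier-Stokes equation itself is thus covered for $m=2$ only. Hyperdissipation enters that proof to control Galerkin projections of the nonlinear term, and it is left undecided whether it is needed. For the no-slip condition even the existence of strong solutions is recorded as open in \cite{Gmain,Gfriction}. The obstacle is that $\PP$ does not preserve zero traces, as is also stressed in \cite{BPW}. Among later works, Li and Zhou \cite{LZ} obtain some regularity beyond the energy space for small transport noise, and Zhao \cite{Zhao} proves delayed blow-up for the 3D vorticity equation in a flat channel with Navier conditions. We know of no improvement on the range of exponents in \cite{Gmain}.

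For linear scalar SPDEs it is classical that regularity up to the boundary requires compatibility between the noise and the boundary condition. We refer to Flandoli \cite{Flandoli} and Krylov \cite{Krylov}, and to Du \cite{Du1,Du2} for $W^{2,p}$ and Schauder theories with tangential gradient noise. From this point of view one might expect that all obstructions disappear when the $\xi_i$ vanish near $\partial\OO$, so that the theorem of \cite{Gmain} should hold for $\beta=1$ and every $m$. We find that this is true for $m\le5$ and false for $m\ge6$.

The reason is as follows. Take $\beta=1$ and compactly supported $\xi_i$. Near the boundary the vorticity $w$ solves $\partial_tw+\LL_uw=\nu\Delta w$, with no stochastic term. On $\partial\OO$ we have $w=0$ and $\LL_uw=0$, so that $\Delta w=0$. Applying $\Delta$ to the equation then leads to
\begin{equation}\label{heuristic}
\nu\Delta^2w=\Delta\LL_uw=4\kappa\left(h'p-hp'\right)\quad\text{on }\partial\OO,\qquad h=u\cdot\iota,\quad p=\partial_\nn w,
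\end{equation}
where a prime is an arclength derivative. Since the pressure is nonlocal, the slip velocity $h$ has a martingale part wherever the noise is placed. So $\Delta^2w$ solves a heat equation whose Dirichlet data are as rough in time as a Brownian path, and this prevents it from belonging to $L^2_tW^{3/2,2}$. The curvature of a bounded domain cannot vanish identically, so no domain escapes the effect.

To state our results let $k\ge0$ be an integer and set
\begin{equation}\label{sstar}
s_*:=2\min\{k,\beta\}+\tfrac72 .
\end{equation}
The following hold on every smooth bounded domain, which need not be convex or simply connected.
\begin{enumerate}
\item Let $1\le s<s_*$ and $u_0\in D(A^{s/2})$, and let the $\xi_i\in W^{2k,2}_0$ be sufficiently smooth. Then the global solution belongs pathwise to $C([0,T];D(A^{s/2}))\cap L^2([0,T];W^{s+\beta,2})$. For $s\ge\beta+1$ it satisfies the Stratonovich equation (\ref{strat}) in $L^2$. These are Theorems \ref{main} and \ref{stratthm}.

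\item The threshold is exact. There is a single smooth field $\xi\in W^{2k+1,2}_0$ for which the solution starting from a Stokes eigenfunction almost surely does not belong to $L^2([0,t];W^{s_*+\beta,2})$ for any $t>0$. If $k\ge\beta$, then $\xi$ can be supported in any ball. This is Theorem \ref{sharp}.

\item Let $\beta=1$. For every $\alpha\not\equiv2\kappa$ there are smooth compactly supported $u_0$ and $\xi$ with no local solution in $L^2_tW^{5/2,2}$. For the no-slip condition there are such $u_0$ and $\xi$ with no local solution in $L^2_tW^{2,2}$. This is Theorem \ref{other}.
\end{enumerate}
The third result shows that the free boundary hypothesis in \cite{Gmain} cannot be removed, and it answers the no-slip existence question in the negative. For an integer order $m\ge2$, the first result compares with \cite{Gmain} as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
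& \cite{Gmain} & Theorem \ref{main}\\\hline
domain & smooth, bounded, convex & smooth, bounded\\
dissipation & $\beta=m-1$ & any $\beta\in\N$ with $2\beta\ge m-3$ (optimal)\\
vanishing of $\xi_i$ & $W^{m+1,2}_0$ & $W^{2k,2}_0$ with $2k\ge m-3$ (optimal)\\
orders for $\beta=1$ & $m=2$ & $m\le5$ (optimal)
\end{tabular}
\end{center}

The paper is arranged in the following way.
\begin{itemize}
\item Section \ref{sec prelim} fixes notation, relates the Stokes Operator to the Dirichlet Laplacian and constructs the solution at the base level of regularity.
\item Section \ref{sec estimates} proves the transport and commutator estimates, and deduces a linear regularity result.
\item Section \ref{sec existence} proves the regularity theorem. In the upper range of $s$ the nonlinear term violates the boundary conditions of the Stokes scale, and we remove it by a quadratic change of unknown.
\item Section \ref{sec sharp} proves the negative results. All of them follow from one lemma, which says that a sufficiently regular It\^o process with zero trace has a diffusion coefficient with zero trace.
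\item Section \ref{sec appendix} is an appendix stating the abstract existence theorem that we use.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

\subsection{Elementary Notation}

Throughout, $\OO\subset\R^2$ is open, bounded and connected with $C^\infty$ boundary, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We put $v^\perp=(-v^2,v^1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\partial_1v^2-\partial_2v^1$, and $Dv$ is the symmetric part of $\nabla v$. Thus $\curl\nabla^\perp=\Delta$, and $\Delta v=\nabla^\perp\curl v$ for divergence-free $v$. The unit normal $\nn$ points outwards and $\iota=\nn^\perp$. For a function on $\partial\OO$, a prime denotes the arclength derivative in the direction $\iota$. Then $\nn'=\kappa\iota$, $\iota'=-\kappa\nn$ and $\nabla^\perp\psi\cdot\nn=-\psi'$.

We write $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\OO)$. For $r\in\R$ and an open set $U$, $W^{r,2}(U)$ is the space of restrictions to $U$ of elements of $W^{r,2}(\R^2)$. With this definition, differentiation maps $W^{r,2}(U)$ to $W^{r-1,2}(U)$ for every $r$. We omit $U$ when $U=\OO$, use the same symbols for scalars and vectors, and set $W^{0,2}_0=L^2$. The norm of a function outside a space is $\infty$. We shall often use the product rule
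\begin{equation}\label{product}
\norm{fg}_{W^{r,2}}\le c\norm{f}_{W^{a,2}}\norm{g}_{W^{r,2}},\qquad 0\le r\le a,\quad a>1 .
\end{equation}

We fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with the usual conditions, which carries the $W^i$. For a Hilbert space $Y$ we abbreviate $C([0,T];Y)$ to $C_TY$ and $L^2([0,T];Y)$ to $L^2_TY$. A process is said to belong to such a space if it is progressively measurable and almost all of its paths do. No moments are required.

\subsection{Functional Framework}

Let $L=-\Delta$ be the scalar Dirichlet Laplacian, with orthonormal eigenfunctions $e_l$ and eigenvalues $0<\lambda_1<\lambda_2\le\dots$. Let $\mathscr E$ be the linear span of the $e_l$. For $r\in\R$, $E^r$ is the completion of $\mathscr E$ for the inner product $\inner{f}{g}_r=\inner{L^{r/2}f}{L^{r/2}g}$, with norm $\norm{\cdot}_r$. The same bracket denotes the pairing of $E^{r-a}$ with $E^{r+a}$. These spaces form a complex interpolation scale. For $r\ge0$ we have $E^r\hookrightarrow W^{r,2}$, and
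\begin{equation}\label{char}
E^r=\left\{f\in W^{r,2}:\ \Delta^jf=0\text{ on }\partial\OO\text{ for all }j\in\N_0\text{ with }2j+\tfrac12<r\right\}
\end{equation}
with equivalent norms, unless $r\in2\N_0+\frac12$; see \cite{Grisvard,Grubb}. We call these excluded values \emph{exceptional}. By elliptic regularity, $L^{-1}$ is an isomorphism from $W^{r,2}$ onto $W^{r+2,2}\cap W^{1,2}_0$ for $r\ge0$.

Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields with zero normal trace, and $\PP$ the orthogonal projection onto it. Its kernel consists of gradients, so $\curl\PP v=\curl v$. We recall from \cite[Chapter I and Appendix I]{Temam} that for $r\ge0$ the projection $\PP$ is bounded on $W^{r,2}$ and
\begin{equation}\label{divcurl}
\norm{v}_{W^{r+1,2}}\le c\left(\norm{v}+\norm{\curl v}_{W^{r,2}}\right),\qquad v\in L^2_\sigma ,
\end{equation}
where non-integer $r$ are obtained by interpolation. There is an orthogonal decomposition $L^2_\sigma=\mathcal H\oplus\nabla^\perp W^{1,2}_0$, in which $\mathcal H$ is a finite dimensional space of smooth curl-free fields.

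The Stokes Operator with free boundary condition is $A=-\PP\Delta$ on
$$D(A)=\{v\in W^{2,2}\cap L^2_\sigma:\ \curl v=0\text{ on }\partial\OO\}.$$
On this domain $Av=-\nabla^\perp\curl v$. Hence $A$ vanishes on $\mathcal H$ and $A\nabla^\perp e_l=\lambda_l\nabla^\perp e_l$, so that $A$ is self-adjoint and non-negative. For $s\in\R$ let $V^s$ be the associated space with norm $\norm{(I+A)^{s/2}v}$. Thus $V^s=D(A^{s/2})$ for $s\ge0$. Expanding in eigenfunctions, we see that $\curl:V^s\to E^{s-1}$ is bounded for every $s$, that $\curl A=L\curl$, and that
\begin{equation}\label{Vs}
V^s=\{v\in L^2_\sigma:\ \curl v\in E^{s-1}\},\qquad \norm{v}_{V^s}^2\simeq\norm{v}^2+\norm{\curl v}_{s-1}^2\qquad(s\ge1).
\end{equation}
The two norms are equal when $s=1$. By (\ref{divcurl}), $V^s\hookrightarrow W^{s,2}$ for $s\ge1$, and $V^1=W^{1,2}\cap L^2_\sigma$. The sign of $\kappa$ plays no role in any of this.

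\subsection{Stochastic Navier-Stokes Equations}

We always assume that $\xi_i\in L^2_\sigma$ and $\sum_i\norm{\xi_i}^2_{W^{2,\infty}}<\infty$. Write $\GG_i=\PP B_i$, and write $X_i$ for $\LL_{\xi_i}$ acting on scalars. Integration by parts gives $\inner{X_if}{g}=-\inner{f}{X_ig}$ for $f,g\in W^{1,2}$, so $X_i$ maps $E^1$ to $E^0$ and $E^0$ to $E^{-1}$. The identity $B_iv=\nabla(\xi_i\cdot v)+(\curl v)\xi_i^\perp$ shows that
\begin{equation}\label{Gcurl}
\GG_iv=\PP\left((\curl v)\,\xi_i^\perp\right),\qquad \curl\GG_iv=X_i\curl v,\qquad \PP B_i^2=\GG_i^2 ;
\end{equation}
compare \cite{Gnavier,Gmain}. The It\^o form of (\ref{strat}) is
\begin{equation}\label{ito}
du=\ba\,dt+\sum_i\bb_i\,dW^i,\qquad \ba:=-\PP\LL_uu-\nu A^\beta u+\frac12\sum_i\GG_i^2u,\qquad \bb_i:=-\GG_iu .
\end{equation}

\begin{definition}
For $r\ge0$, $\XX^r$ is the class of processes in $C_TE^r\cap L^2_TE^{r+\beta}$.
\end{definition}

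The next result provides what we call \emph{the solution} from now on. For $\beta=1$, solutions at this level go back to \cite{Gnavier}.

\begin{proposition}\label{base}
For every $\mathcal F_0$-measurable $u_0:\Omega\to V^1$ there is a process $u\in C_TV^1\cap L^2_TV^{1+\beta}$, unique up to indistinguishability, which starts from $u_0$ and satisfies (\ref{ito}) in $V^{1-\beta}$. Its vorticity $w=\curl u$ belongs to $\XX^0$ and satisfies, in $E^{-\beta}$,
\begin{equation}\label{vort}
dw=\Big(-\nu L^\beta w-N+\frac12\sum_iX_i^2w\Big)dt-\sum_iX_iw\,dW^i,\qquad N:=\LL_uw .
\end{equation}
\end{proposition}

\begin{proof}
We apply the second case of Theorem \ref{abstract} in the triple $V^{1+\beta}\hookrightarrow V^1\hookrightarrow V^{1-\beta}$. The pairing of $f\in V^0$ with $v\in V^2$ is $\inner{f}{v}+\inner{\curl f}{\curl v}_0$. The operator $\GG_i$ maps $V^2$ to $V^1$ and $V^1$ to $V^0$, with norms at most $c\norm{\xi_i}_{W^{2,\infty}}$. By (\ref{Gcurl}) and the antisymmetry of $X_i$, the curl contributions cancel in
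$$\inner{\GG_i^2v}{v}_{V^1}+\norm{\GG_iv}_{V^1}^2=\inner{\GG_i^2v}{v}+\norm{\GG_iv}^2\le c\norm{\xi_i}_{W^{2,\infty}}^2\norm{v}_{V^1}\norm{v}_{V^2}.$$
Also $\inner{A^\beta v}{v}_{V^1}+\norm{v}_{V^1}^2\simeq\norm{v}^2_{V^{1+\beta}}$, so Young's Inequality gives the coercivity (\ref{coercive}). The map $(v,\tilde v)\mapsto\PP\LL_v\tilde v$ is bounded from $V^{1+\beta/2}\times V^{1+\beta/2}$ to $V^0\hookrightarrow V^{1-\beta}$, because $V^{3/2}\hookrightarrow L^\infty$. Lastly,
$$\inner{\PP\LL_vv}{v}_{V^1}=\inner{\LL_vv}{v}+\inner{\LL_v\curl v}{\curl v}=0 .$$
This gives $u$, and (\ref{vort}) is the curl of (\ref{ito}).
\end{proof}

\section{High Order Estimates for the Vorticity}\label{sec estimates}

In this section we fix integers $k\ge0$ and $n\ge2$, and assume that
\begin{equation}\label{noise}
\xi_i\in L^2_\sigma\cap W^{2k,2}_0,\qquad \sum_i\norm{\xi_i}_{W^{n,\infty}}^2<\infty .
\end{equation}
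We call $r$ \emph{admissible} if $0\le r<\min\{2k+\frac52,\,n-1\}$. When a single field is under discussion we drop the index $i$. Constants do not depend on the field.

\subsection{Transport and the Boundary Conditions}

\begin{lemma}\label{mapping}
Let $r\ge0$ and $f\in W^{r+1,2}\cap W^{1,2}_0$.
\begin{enumerate}
\item If $r<\frac52$, and $v\in L^2_\sigma\cap W^{a,2}$ with $a\ge r$ and $a>1$, then $\LL_vf\in E^r$ and
\begin{equation}\label{map1}
\norm{\LL_vf}_r\le c\norm{v}_{W^{a,2}}\norm{f}_{W^{r+1,2}} .
\end{equation}
\item If $r$ is admissible, then $Xf\in E^r$ and
\begin{equation}\label{map2}
\norm{Xf}_r\le c\norm{\xi}_{W^{n,\infty}}\norm{f}_{W^{r+1,2}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W^{r+1,2}\cap W^{1,2}_0$ equals $E^{r+1}$ for $r\le1$ and $L^{-1}W^{r-1,2}$ for $r\ge1$. So exceptional $r$ follow by interpolation between nearby values, and we may assume by density that $f$ is smooth on $\bar\OO$. For non-exceptional $r$ the bounds hold with $W^{r,2}$ in place of $E^r$, and it remains to check the boundary conditions in (\ref{char}).

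On $\partial\OO$ we have $\nabla f=(\partial_\nn f)\nn$. Hence $\LL_vf$ and $Xf$ vanish there, which proves the first item and the condition $j=0$ of the second. Now let $j\ge1$ with $2j+\frac12<r$. Then $j\le k$, and $\xi\in C^{2j}(\bar\OO)$. All derivatives of $\xi$ of order less than $2j$ vanish on $\partial\OO$, so there the Leibniz rule leaves only
$$\Delta^jXf=\Delta^j\xi\cdot\nabla f=\left(\nabla^\perp\Delta^{j-1}\curl\xi\cdot\nn\right)\partial_\nn f=-\left(\Delta^{j-1}\curl\xi\right)'\partial_\nn f .$$
The function $\Delta^{j-1}\curl\xi$ consists of derivatives of order $2j-1$, so it vanishes along $\partial\OO$. Therefore $\Delta^jXf=0$ on $\partial\OO$.
\end{proof}

It will be important that (\ref{map2}) requires no boundary condition on $f$ other than $f=0$. We record two consequences. First, $X:E^{r+1}\to E^r$ is bounded for admissible $r$, and also for $-1\le r\le0$ by interpolation. Second, by (\ref{Vs}) and (\ref{Gcurl}),
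\begin{equation}\label{Gbound}
\norm{\GG v}_{V^{r+1}}\le c\norm{\xi}_{W^{n,\infty}}\norm{v}_{V^{r+2}}\qquad\text{for admissible }r.
\end{equation}

\subsection{Noise Estimates}

As in \cite{Gmain}, the cancellation between the It\^o corrector and the quadratic variation comes from commuting the noise with the operator that defines the norm. We treat fractional powers by the usual resolvent formula.

\begin{lemma}\label{commutator}
For admissible $r$ and $f\in\mathscr E$, we have $\norm{[L^{r/2},X]f}\le c\norm{\xi}_{W^{n,\infty}}\norm{f}_r$.
\end{lemma}

\begin{proof}
First let $r=2a$ with $0<a<1$. For $f,g\in\mathscr E$, both $Xf$ and $Xg$ lie in $E^2$. Integrating by parts, and using $\int_\OO X(\nabla f\cdot\nabla g)=0$, we obtain
$$\mathcal C(f,g):=\inner{Xf}{Lg}+\inner{Lf}{Xg}=2\int_\OO (D\xi)\nabla f\cdot\nabla g .$$
This form is bounded on $E^1\times E^1$ and, after another integration by parts, on $E^2\times E^0$. Interpolation gives
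$$|\mathcal C(f,g)|\le c\norm{\xi}_{W^{2,\infty}}\norm{f}_{1+a}\norm{g}_{1-a}.$$
Put $R_t=(t+L)^{-1}$. On $\mathscr E$ we have $L^a=c_a\int_0^\infty t^{a-1}(I-tR_t)\,dt$ with $c_a=\sin(\pi a)/\pi$. Writing $f=(t+L)R_tf$ and $g=(t+L)R_tg$, and using the antisymmetry of $X$, we find $\inner{Xf}{R_tg}+\inner{R_tf}{Xg}=-\mathcal C(R_tf,R_tg)$. Consequently
$$\inner{[L^a,X]f}{g}=\inner{Xf}{L^ag}+\inner{L^af}{Xg}=c_a\int_0^\infty t^a\,\mathcal C(R_tf,R_tg)\,dt .$$
Since $\int_0^\infty t^a(t+\lambda)^{-2}dt=c\lambda^{a-1}$, we have $\int_0^\infty t^a\norm{R_tf}_b^2\,dt=c\norm{f}_{b+a-1}^2$ for every $b$. By Cauchy-Schwarz the last display is at most $c\norm{\xi}_{W^{2,\infty}}\norm{f}_{2a}\norm{g}$, as required.

In general write $r=2j+2a$ with $j\in\N_0$ and $0\le a<1$. As $Xf\in E^r$, the operator $L^j$ acts on it as $(-\Delta)^j$. Thus
$$[L^{r/2},X]f=L^aKf+[L^a,X]L^jf,\qquad Kf:=(-\Delta)^jXf-X(-\Delta)^jf .$$
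The second term has been estimated already. The operator $K$ is a differential operator of order at most $2j$, whose coefficients are derivatives of $\xi$ of order at most $2j$. So $\norm{Kf}_{W^{2a,2}}\le c\norm{\xi}_{W^{n,\infty}}\norm{f}_r$. Both terms defining $Kf$ lie in $E^{2a}$ by Lemma \ref{mapping}. If $2a\ne\frac12$, the same bound for $\norm{Kf}_{2a}$ therefore follows from (\ref{char}). The case $2a=\frac12$ follows by interpolating $K$ between nearby values.
\end{proof}

\begin{proposition}\label{cancel}
For admissible $r$ and $f\in E^{r+1}$,
$$\inner{X^2f}{f}_r+\norm{Xf}_r^2\le c\norm{\xi}_{W^{n,\infty}}^2\norm{f}_r\norm{f}_{r+1}.$$
\end{proposition}

\begin{proof}
For $f,g\in\mathscr E$, antisymmetry and Lemma \ref{commutator} give
$$\inner{Xf}{g}_r+\inner{f}{Xg}_r=\inner{[L^{r/2},X]f}{L^{r/2}g}+\inner{L^{r/2}f}{[L^{r/2},X]g}\le c\norm{\xi}_{W^{n,\infty}}\norm{f}_r\norm{g}_r .$$
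The two outer expressions are continuous in $(f,g)\in E^{r+1}\times E^r$. We may therefore take $g=Xf$ and apply (\ref{map2}).
\end{proof}

\subsection{The Linear Equation}

\begin{proposition}\label{linear}
Let $r$ be admissible, $f\in L^2_TE^{r-\beta}$ and $(g_i)\in L^2_T\ell^2(E^r)$. Suppose that $z\in\XX^0$ satisfies
\begin{equation}\label{lineq}
dz=\Big(-\nu L^\beta z+\frac12\sum_iX_i^2z+f\Big)dt+\sum_i\left(-X_iz+g_i\right)dW^i
\end{equation}
in $E^{-\beta}$, and that $z_0\in E^r$ almost surely. Then $z\in\XX^r$.
\end{proposition}

\begin{proof}
Consider the triple $E^{r+\beta}\hookrightarrow E^r\hookrightarrow E^{r-\beta}$. The operators $(X_i):E^{r+1}\to\ell^2(E^r)$ and $\sum_iX_i^2:E^{r+1}\to E^{r-1}$ are bounded. Since $\beta\ge1$, Proposition \ref{cancel} and Young's Inequality give
$$-2\nu\norm{\phi}_{r+\beta}^2+\sum_i\left(\inner{X_i^2\phi}{\phi}_r+\norm{X_i\phi}_r^2\right)\le-\nu\norm{\phi}_{r+\beta}^2+c\norm{\phi}_r^2,\qquad\phi\in E^{r+\beta}.$$
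The first case of Theorem \ref{abstract} provides a solution in $\XX^r$ starting from $z_0$. The same theorem with $r=0$ gives uniqueness in $\XX^0$, so this solution is $z$.
\end{proof}

\section{Existence of Regular Solutions}\label{sec existence}

Subsection \ref{subs reg} proves the regularity theorem for the It\^o form, and Subsection \ref{subs strat} returns to the Stratonovich form.

\subsection{Regularity Below the Threshold}\label{subs reg}

\begin{theorem}\label{main}
Let $\beta\in\N$, $k\in\N_0$ and $1\le s<s_*=2\min\{k,\beta\}+\frac72$. Let $u_0:\Omega\to D(A^{s/2})$ be $\mathcal F_0$-measurable, and let $\xi_i\in L^2_\sigma\cap W^{2k,2}_0$ satisfy $\sum_i\norm{\xi_i}^2_{W^{\lceil s\rceil+1,\infty}}<\infty$. Then the solution of (\ref{ito}) satisfies
$$u\in C\left([0,T];D(A^{s/2})\right)\cap L^2\left([0,T];W^{s+\beta,2}\right)\qquad\mathbb P\text{-a.s.}$$
If in addition $s<\beta+\frac72$, then $u\in L^2\left([0,T];D(A^{(s+\beta)/2})\right)$ almost surely.
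\end{theorem}

We fix these hypotheses and set $r=s-1$ and $n=\lceil s\rceil+1$. Then every number in $[0,r]$ is admissible, $r<2\beta+\frac52$, and $w_0\in E^r$. The proof consists of two lemmas. In the first, $N$ is treated as a forcing term.

\begin{lemma}\label{step1}
If $0\le\rho\le r$ and $\rho<\beta+\frac52$, then $w\in\XX^\rho$. Consequently $u\in C_TV^{\rho+1}\cap L^2_TV^{\rho+1+\beta}$.
\end{lemma}

\begin{proof}
The second statement follows from the first by (\ref{Vs}). By Proposition \ref{linear} it is enough to show that $N\in L^2_TE^{\rho-\beta}$.

The embedding $E^{1/2}\hookrightarrow L^4$ gives $\norm{N}_{-1/2}\le c\norm{N}_{L^{4/3}}\le c\norm{u}_{V^1}\norm{w}_1$. This settles the case $\rho\le\frac12$. Let $\rho>\frac12$, and assume inductively that the lemma holds for $\rho-\frac12$. Then $u\in C_TW^{\rho+1/2,2}$ and $w\in L^2_TE^{\rho+1/2}$. The number $q=\max\{\rho-\beta,0\}$ satisfies $q<\frac52$ and $q\le\rho-\frac12$. So (\ref{map1}) with $a=\rho+\frac12$ gives $N\in L^2_TE^q$, which suffices.
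\end{proof}

This argument can go no further, since by (\ref{heuristic}) $\Delta N$ does not in general vanish on the boundary. We now absorb $N$ into the unknown. The device is a form of the familiar lifting of boundary data, and resembles a normal form transformation \cite{Shatah}. A linear correction of the vorticity is used for a related purpose in \cite{Zhao}.

\begin{lemma}\label{step2}
Suppose that $r\ge\beta+\frac52$, and define
$$y:=\nu^{-1}L^{-\beta}N,\qquad z:=w+y .$$
Then $y\in C_TE^r\cap L^2_TW^{r+\beta,2}$ and $z\in\XX^r$.
\end{lemma}

\begin{proof}
Choose $\theta\in(2,\frac52)$ with $r\le2\beta+\theta$. Lemma \ref{step1} applies with $\rho=\beta+\theta$, and gives
\begin{equation}\label{known}
u\in C_TV^{\beta+\theta+1}\cap L^2_TV^{2\beta+\theta+1}\subset C_TV^{\theta+2}\cap L^2_TV^{\theta+3}.
\end{equation}
Let $Q(v,\tilde v)=\LL_v\curl\tilde v$, so that $N=Q(u,u)$. By (\ref{map1}), $Q$ is bounded as a bilinear map
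\begin{equation}\label{Q}
Q:V^{\theta+1}\times V^{\theta+1}\to E^{\theta-1},\qquad Q:V^{\theta+2}\times V^{\theta+2}\to E^{\theta}.
\end{equation}
Hence $N\in C_TE^\theta$ and $y\in C_TE^{2\beta+\theta}\subset C_TE^r$. By (\ref{product}) and (\ref{known}) we also have $N\in L^2_TW^{\beta+\theta,2}$. Elliptic regularity then gives $y\in L^2_TW^{3\beta+\theta,2}\subset L^2_TW^{r+\beta,2}$. This proves the claim for $y$.

Next we find the equation for $N$. Both $\theta$ and $\theta+1$ are less than $r$, so they are admissible. From (\ref{Gbound}), (\ref{known}) and $\curl\PP\LL_uu=N\in C_TE^\theta$, the coefficients in (\ref{ito}) satisfy
\begin{equation}\label{ab}
\ba\in L^2_TV^{\theta+1},\qquad(\bb_i)\in C_T\ell^2(V^{\theta+1})\cap L^2_T\ell^2(V^{\theta+2}).
\end{equation}
Thus $u$ is an It\^o process in $V^{\theta+1}$. The It\^o formula for the first map in (\ref{Q}) reads $dN=M\,dt+\sum_iN_i\,dW^i$, where
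\begin{equation}\label{dN}
M=Q(\ba,u)+Q(u,\ba)+\sum_iQ(\bb_i,\bb_i),\qquad N_i=Q(\bb_i,u)+Q(u,\bb_i).
\end{equation}
By (\ref{known}), (\ref{Q}) and (\ref{ab}), we have $M\in L^2_TE^{\theta-1}$ and $(N_i)\in L^2_T\ell^2(E^\theta)$.

Since $\nu L^\beta w+N=\nu L^\beta z$, adding the equations for $w$ and $y$ shows that $z\in\XX^0$ solves (\ref{lineq}) with
$$f=\nu^{-1}L^{-\beta}M-\frac12\sum_iX_i^2y,\qquad g_i=\nu^{-1}L^{-\beta}N_i+X_iy .$$
As $r\le2\beta+\theta$, the first terms of $f$ and $(g_i)$ lie in $L^2_TE^{r-1}$ and $L^2_T\ell^2(E^r)$ respectively. For the second terms we use $y\in L^2_T(W^{r+1,2}\cap W^{1,2}_0)$. By (\ref{map2}) this gives $(X_iy)\in L^2_T\ell^2(E^r)$, and then $\sum_iX_i^2y\in L^2_TE^{r-1}$. Finally $z_0=w_0+y_0\in E^r$, and $E^{r-1}\hookrightarrow E^{r-\beta}$. Proposition \ref{linear} gives $z\in\XX^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s<\beta+\frac72$, apply Lemma \ref{step1} with $\rho=r$. Otherwise Lemma \ref{step2} gives $w=z-y\in C_TE^r\cap L^2_TW^{r+\beta,2}$, and we conclude by (\ref{divcurl}) and (\ref{Vs}).
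\end{proof}

\begin{corollary}
Keep the hypotheses of Theorem \ref{main}, but assume only that $u_0$ takes values in $W^{1,2}\cap L^2_\sigma$. Then the conclusions hold on $[t_0,T]$ for every $t_0\in(0,T)$.
\end{corollary}

\begin{proof}
Suppose that $u_{t_1}\in V^{s_1}$ almost surely, for some deterministic $t_1<t_0$ and $1\le s_1<s$. Put $s_2=\min\{s_1+1,s\}$. Lemma \ref{step1}, started at $t_1$ with $\rho=\max\{s_2-1-\beta,0\}$, gives $u\in L^2([t_1,T];V^{s_2})$. By Fubini's Theorem there is a deterministic $t_2\in(t_1,t_0)$ with $u_{t_2}\in V^{s_2}$ almost surely. Starting from $t_1=0$ and $s_1=1$, we reach $V^s$ in finitely many steps, and then apply Theorem \ref{main} from that time.
\end{proof}

\subsection{Strong Solutions of the Stratonovich Equation}\label{subs strat}

\begin{theorem}\label{stratthm}
In the setting of Theorem \ref{main}, suppose that $s\ge\beta+1$. Then each $\PP B_iu$ is a continuous semimartingale in $L^2_\sigma$, and the integral form of (\ref{strat}) holds in $L^2_\sigma$ for all $t\in[0,T]$, almost surely.
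\end{theorem}

\begin{proof}
Lemma \ref{step1} with $\rho=\beta$ gives $u\in C_TV^2\cap L^2_TV^{2\beta+1}$. Hence $\ba\in L^2_TV^1$ and $(\bb_i)\in L^2_T\ell^2(V^1)$, so (\ref{ito}) holds in $V^1$. Applying the bounded operator $\GG_i:V^1\to L^2_\sigma$, we see that $\GG_iu$ is a continuous semimartingale whose cross-variation with $W^i$ is $-\int_0^\cdot\GG_i^2u\,dt$. By the definition of the Stratonovich integral,
$$\int_0^\cdot\GG_iu\circ dW^i=\int_0^\cdot\GG_iu\,dW^i-\frac12\int_0^\cdot\GG_i^2u\,dt .$$
The sum over $i$ of the right side converges in $C_TL^2_\sigma$ in probability. Substituting it into (\ref{ito}) gives (\ref{strat}).
\end{proof}

\begin{remark}
The main theorem of \cite{Gmain} is contained in the case $s=m$, $\beta=m-1$, $k=\lfloor(m+1)/2\rfloor$ of Theorems \ref{main} and \ref{stratthm}.
\end{remark}

For the Navier-Stokes equation, the choices $k=0$ and $k=1$ give the following.

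\begin{corollary}
Let $\beta=1$ and $m\in\{2,3,4,5\}$. Let $u_0:\Omega\to D(A^{m/2})$ be $\mathcal F_0$-measurable, and let $\xi_i\in L^2_\sigma$ with $\sum_i\norm{\xi_i}_{W^{m+1,\infty}}^2<\infty$. If $m\ge4$, assume also that $\xi_i\in W^{2,2}_0$. Then (\ref{strat}) has a unique global solution with paths in $C([0,T];D(A^{m/2}))\cap L^2([0,T];W^{m+1,2})$.
\end{corollary}

\section{Optimality}\label{sec sharp}

In this section there is one smooth field $\xi=\xi_1$ and one Brownian Motion $W=W^1$, with $\xi_i=0$ for $i\ge2$. The main result is the following.

\begin{theorem}\label{sharp}
Let $\beta\in\N$ and $k\in\N_0$, let $s_*$ be given by (\ref{sstar}), and let $u_0=-\lambda_1^{-1}\nabla^\perp e_1$. There exist $\xi\in C^\infty(\bar\OO)\cap L^2_\sigma\cap W^{2k+1,2}_0$ and an almost surely positive stopping time $\tau\le T$ such that, almost surely, the solution of (\ref{ito}) satisfies
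$$\int_{t_1}^{t_2}\norm{u_t}^2_{W^{s_*+\beta,2}}\,dt=\infty\qquad\text{for all }0\le t_1<t_2\le\tau .$$
If $k\ge\beta$, then $\xi$ can be chosen with compact support in any given open ball in $\OO$. In all cases $\xi$ may be replaced by any non-zero multiple of itself, with a different $\tau$.
\end{theorem}

\begin{remark}
This $u_0$ is an eigenfunction of $A$, so it lies in every $D(A^{s/2})$. Moreover $\LL_{u_0}u_0$ is a gradient, so without noise the solution is $e^{-\nu\lambda_1^\beta t}u_0$, which is smooth. The loss of regularity is therefore caused by the noise. It is not an initial layer, since it also occurs when $t_1>0$.
\end{remark}

\subsection{Traces of It\^o Processes}

We use coordinates $x=\sigma-d\,\nn(\sigma)$ near the boundary, where $\sigma\in\partial\OO$ and $d$ is the distance to $\partial\OO$. Let $U=\{x\in\OO:d<\delta\}$, with $\delta$ so small that these coordinates are smooth in a neighbourhood of $\bar U$. Fix $\eta\in C_0^\infty((1,2))$ with $\int\eta=1$ and $\int y^j\eta(y)\,dy=0$ for $1\le j\le\beta$. Given $\varphi\in C^\infty(\partial\OO)$ and small $\varepsilon>0$, define
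$$\bar\Psi(y)=\int_{\partial\OO}\Psi(\sigma-y\nn(\sigma))\,\varphi(\sigma)\,d\sigma,\qquad\ell(\Psi)=\bar\Psi(0),\qquad\ell_\varepsilon(\Psi)=\frac1\varepsilon\int\bar\Psi(y)\,\eta\Big(\frac y\varepsilon\Big)dy .$$
So $\ell$ tests the trace on $\partial\OO$ against $\varphi$. The functional $\ell_\varepsilon$ is integration against
$$\phi_\varepsilon=\varphi(\sigma)\,(1-\kappa(\sigma)d)^{-1}\,\varepsilon^{-1}\eta(d/\varepsilon)\in C_0^\infty(U),$$
and is therefore defined on all distributions.

\begin{lemma}
For $0<b<\beta+1$,
\begin{equation}\label{ell1}
|\ell_\varepsilon(\Psi)-\ell(\Psi)|\le c\,\varepsilon^b\norm{\Psi}_{W^{1/2+b,2}(U)},\qquad|\ell_\varepsilon(\Psi)|\le c\,\varepsilon^{-\beta}\norm{\Psi}_{W^{1/2-\beta,2}(U)} .
\end{equation}
If $\xi\in C^\infty(\bar\OO)\cap L^2_\sigma$ and $\Psi\in W^{1,2}_0$, then with a constant depending on $\xi$,
\begin{equation}\label{ell2}
|\ell_\varepsilon(X\Psi)|\le c\,\varepsilon^{1/2}\norm{\Psi}_{W^{1,2}} .
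\end{equation}
\end{lemma}

\begin{proof}
Let $\rho\in\R$. Extending $\Psi$ beyond $U$ and cutting off, we can regard $\bar\Psi$ as an element of $W^{\rho,2}(\R)$ with norm at most $c\norm{\Psi}_{W^{\rho,2}(U)}$. The moment conditions give $|\hat\eta(x)-1|\le c\min\{1,|x|^{\beta+1}\}$, so that
$$\int_\R|\hat\eta(\varepsilon x)-1|^2|x|^{-1-2b}\,dx=c\,\varepsilon^{2b}$$
with $c$ finite. The first bound in (\ref{ell1}) follows by Fourier inversion and Cauchy-Schwarz. The second follows by duality from $\norm{\varepsilon^{-1}\eta(\cdot/\varepsilon)}_{W^{\beta-1/2,2}(\R)}\le c\varepsilon^{-\beta}$.

For (\ref{ell2}) we write $\ell_\varepsilon(X\Psi)=-\inner{\Psi}{X\phi_\varepsilon}$. Since $\xi$ is tangent to the boundary we have $|Xd|\le cd$, and hence $|X\phi_\varepsilon|\le c\varepsilon^{-1}$. This function is supported in $\{d<2\varepsilon\}$, and the Poincar\'e Inequality in that strip gives $\int_{\{d<2\varepsilon\}}|\Psi|\le c\varepsilon^{3/2}\norm{\nabla\Psi}$.
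\end{proof}

The next lemma is a pathwise and local form of the principle behind the compatibility conditions of \cite{Flandoli,Krylov}.

\begin{lemma}\label{trace}
Suppose that $d\Psi=F\,dt+G\,dW$ in $W^{-J,2}(U)$ for some $J$, where $\Psi$ is adapted and $F,G\in L^2_TW^{-J,2}(U)$. Suppose also that, almost surely, $\ell_\varepsilon(G)\to\gamma$ in $L^2(0,T)$ as $\varepsilon\to0$. Let $I=(t_1,t_2)\subset[0,T]$ be deterministic, and let $\Gamma_I$ be the event on which
$$\Psi\in L^2\big(I;W^{1/2+\beta,2}(U)\big),\qquad F\in L^2\big(I;W^{1/2-\beta,2}(U)\big),\qquad\ell(\Psi)=0\ \text{ a.e. in }I .$$
Then, almost surely on $\Gamma_I$, $\gamma=0$ almost everywhere in $I$.
\end{lemma}

\begin{proof}
Write $Z^\varepsilon,F^\varepsilon,G^\varepsilon$ for the images of $\Psi,F,G$ under $\ell_\varepsilon$. By (\ref{ell1}), the functionals $\varepsilon^{-\beta}(\ell_\varepsilon-\ell)$ are uniformly bounded on $W^{1/2+\beta,2}(U)$. Taking $b=\beta+\frac12$ shows that they tend to zero on a dense subspace, and hence at every element. By dominated convergence and (\ref{ell1}), on $\Gamma_I$ we have
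\begin{equation}\label{oO}
\norm{Z^\varepsilon}_{L^2(I)}=o(\varepsilon^\beta),\qquad\norm{F^\varepsilon}_{L^2(I)}=O(\varepsilon^{-\beta}).
\end{equation}
Let $\varrho(t)=(t-t_1)(t_2-t)$. The real-valued It\^o formula for $\varrho\,(1-\cos Z^\varepsilon)$ gives
$$0=\int_I\dot\varrho\,(1-\cos Z^\varepsilon)\,dt+\int_I\varrho\sin(Z^\varepsilon)F^\varepsilon dt+\int_I\varrho\sin(Z^\varepsilon)G^\varepsilon dW+\frac12\int_I\varrho\cos(Z^\varepsilon)(G^\varepsilon)^2dt .$$
Let $\varepsilon\to0$ along a sequence. On $\Gamma_I$ the first two terms tend to zero by (\ref{oO}). On this event $Z^\varepsilon\to0$ in measure on $I$, and $(G^\varepsilon)^2\to\gamma^2$ in $L^1(I)$. So the last term tends to $\frac12\int_I\varrho\gamma^2dt$. For the same reason the quadratic variation $q_\varepsilon=\int_I\varrho^2\sin^2(Z^\varepsilon)(G^\varepsilon)^2dt$ of the third term, which we call $S_\varepsilon$, tends to zero on $\Gamma_I$. Stopping the integral when its quadratic variation reaches $b$, we obtain for all $a,b>0$ that
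$$\mathbb P\left(\Gamma_I\cap\{|S_\varepsilon|>a\}\right)\le b/a^2+\mathbb P\left(\Gamma_I\cap\{q_\varepsilon\ge b\}\right).$$
Hence $\mathbf 1_{\Gamma_I}S_\varepsilon\to0$ in probability. We conclude that $\int_I\varrho\gamma^2dt=0$ almost surely on $\Gamma_I$.
\end{proof}

\subsection{Two Boundary Identities}

The first identity is the one announced in (\ref{heuristic}).

\begin{lemma}\label{curvature}
Let $v\in L^2_\sigma$ and $f$ be smooth on $\bar\OO$, with $\curl v=f=\Delta f=0$ on $\partial\OO$. Put $h=v\cdot\iota$ and $p=\partial_\nn f$. Then $\Delta\LL_vf=4\kappa(h'p-hp')$ on $\partial\OO$.
\end{lemma}

\begin{proof}
We have $\Delta\LL_vf=\Delta v\cdot\nabla f+2Dv:\nabla^2f+\LL_v\Delta f$. On the boundary the first term is $-(\curl v)'p=0$ and the third is $h(\Delta f)'=0$. Differentiating $\nabla f=p\nn$ and $v=h\iota$ along the boundary gives
$$(\nabla^2f)\iota=p'\nn+\kappa p\iota,\qquad\partial_\iota v=h'\iota-\kappa h\nn .$$
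Both $\nabla^2f$ and $\nabla v$ are symmetric and trace-free on $\partial\OO$. In the frame $(\nn,\iota)$ we therefore have
$$\nabla^2f=\begin{pmatrix}-\kappa p&p'\\p'&\kappa p\end{pmatrix},\qquad Dv=\begin{pmatrix}-h'&-\kappa h\\-\kappa h&h'\end{pmatrix},$$
and the result follows.
\end{proof}

The second identity describes how an interior noise acts on the slip velocity.

\begin{lemma}\label{nonlocal}
Let $\zeta\in C^2(\partial\OO)$, and let $q\in W^{1,2}$ be a harmonic function with $\partial_\nn q=\zeta'$. If $\xi=\nabla^\perp\chi$ with $\chi\in C_0^\infty(\OO)$, then for all $v\in W^{2,2}$,
$$\int_{\partial\OO}\zeta\,\GG v\cdot\iota=-\int_\OO(\curl v)\,\nabla\chi\cdot\nabla q=\int_\OO\chi\,\nabla q\cdot\nabla\curl v .$$
\end{lemma}

\begin{proof}
Such a $q$ exists because $\int_{\partial\OO}\zeta'=0$. Since $\xi^\perp=-\nabla\chi$, (\ref{Gcurl}) gives $\GG v=-(\curl v)\nabla\chi-\nabla\pi$ for some $\pi\in W^{2,2}$. Hence
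$$\int_{\partial\OO}\zeta\,\GG v\cdot\iota=-\int_{\partial\OO}\zeta\pi'=\int_{\partial\OO}\zeta'\pi=\inner{\nabla q}{\nabla\pi}=-\inner{\nabla q}{(\curl v)\nabla\chi},$$
where the last step uses $\inner{\nabla q}{\GG v}=0$. The second formula follows on integrating by parts, as $\Delta q=0$.
\end{proof}

\subsection{Failure at the Threshold}

\begin{proof}[Proof of Theorem \ref{sharp}]
The initial vorticity is $w_0=e_1$. By the Hopf Lemma, $p:=\partial_\nn e_1$ vanishes nowhere on $\partial\OO$. We shall choose $\xi$, $\varphi$ and a process $\Psi$ as in Lemma \ref{trace} with the following two properties:
\begin{enumerate}
\item[(a)] for every interval $I$, the event $\{u\in L^2(I;W^{s_*+\beta,2})\}$ is contained in $\Gamma_I$ up to a null set;
\item[(b)] $\gamma$ is continuous and adapted, and $\gamma_0$ is a non-zero constant.
\end{enumerate}
Given these, set $\tau=\inf\{t:\gamma_t=0\}\wedge T$, which is almost surely positive. Apply Lemma \ref{trace} to all intervals with rational endpoints. Almost surely, $u\notin L^2(I;W^{s_*+\beta,2})$ for every such interval $I\subset(0,\tau)$, and this is the theorem. In both cases below, multiplying $\xi$ by a non-zero constant preserves (a) and multiplies $\gamma_0$ by that constant.

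\medskip\noindent\emph{Case 1: $k\ge\beta$.} Here $s_*+\beta=3\beta+\frac72$. Take $\xi=\nabla^\perp\chi$, where $\chi$ is smooth with compact support in the given ball, and take $U$ disjoint from that support. Theorem \ref{main} and Lemma \ref{step2} apply with $s=2\beta+3$. Together with (\ref{Gbound}) and (\ref{ab}), they give
\begin{equation}\label{case1reg}
u\in C_TW^{2\beta+3,2},\quad\ba\in L^2_TW^{3,2},\quad\bb\in C_TW^{4,2},\quad\Theta:=\nu(-\Delta)^\beta w+N=\nu L^\beta z\in L^2_TE^3 .
\end{equation}
Define $\Psi=\Delta\Theta$. Then $\Psi\in L^2_TW^{1,2}_0$, so $\ell(\Psi)=0$ for almost every $t$. In $U$ we have $\curl\bb=0$ and $\curl\ba=-\Theta$, so that $dw=-\Theta\,dt$ there. By (\ref{dN}), $d\Psi=F\,dt+G\,dW$ in $U$ with
$$F=\nu(-\Delta)^{\beta+1}\Theta+\Delta\left(\LL_\ba w-\LL_u\Theta\right),\qquad G=\Delta\LL_\bb w .$$

We check (a). By (\ref{product}) and (\ref{case1reg}), the second term of $F$ always lies in $L^2_TL^2$. Suppose that $u\in L^2(I;W^{3\beta+7/2,2})$. Then $(-\Delta)^\beta w$ and $\nabla w$ lie in $L^2(I;W^{\beta+5/2,2})$. By (\ref{product}) so does $N$, and hence so does $\Theta$. It follows that $\Psi\in L^2(I;W^{1/2+\beta,2})$ and $F\in L^2(I;W^{1/2-\beta,2}(U))$, which proves (a).

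For (b), note that $G\in C_TW^{1,2}$ by (\ref{product}) and (\ref{case1reg}). So (\ref{ell1}) shows that $\ell_\varepsilon(G)$ converges uniformly in time to the continuous adapted process $\gamma=\ell(G)$. Let $h=-\GG u_0\cdot\iota$. Lemma \ref{curvature} with $v=-\GG u_0$ and $f=e_1$ gives
$$\gamma_0=4\int_{\partial\OO}\varphi\kappa p^2\Big(\frac hp\Big)'=4\int_{\partial\OO}\zeta\,\GG u_0\cdot\iota,\qquad\zeta:=\frac{(\varphi\kappa p^2)'}{p}.$$
Since $\OO$ is bounded, some component of $\partial\OO$ contains a proper closed arc on which $\kappa\ne0$. Choose $\varphi\not\equiv0$ supported in this arc. Then $\zeta$ is supported in the arc and is not identically zero, so $\zeta'\not\equiv0$. With $q$ as in Lemma \ref{nonlocal},
$$\gamma_0=4\int_\OO\chi\,\nabla q\cdot\nabla e_1 .$$
The function $\nabla q\cdot\nabla e_1$ does not depend on $\chi$. It is smooth on $\bar\OO$ and equals $\zeta'p\not\equiv0$ on $\partial\OO$. It is also real analytic in the connected set $\OO$, so it cannot vanish identically on the given ball. We can therefore choose $\chi$ with $\gamma_0\ne0$.

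\medskip\noindent\emph{Case 2: $k<\beta$.} Put $j=k+1\le\beta$, so that $s_*=2j+\frac32$. Take $\xi=\nabla^\perp\chi$, where $\chi\in C^\infty(\bar\OO)$ equals $d^{2j}\mu(\sigma)$ in $U$ for some $\mu\in C^\infty(\partial\OO)$. Then $\xi\in L^2_\sigma\cap W^{2k+1,2}_0$. Theorem \ref{main} with $s=2j+1$ gives $u\in C_TW^{2j+1,2}$. Lemma \ref{step1} with $\rho=\max\{2j+1-\beta,0\}\le\min\{2j,\beta+1\}$ gives $w\in L^2_TE^{2j+1}$. In particular $N\in L^2_TW^{2j,2}$.

Define $\Psi=\Delta^jw\in L^2_TW^{1,2}_0$. By (\ref{vort}), in the sense of distributions,
$$F=\Delta^j\Big(-\nu(-\Delta)^\beta w-N+\frac12X^2w\Big),\qquad G=-X\Psi-[\Delta^j,X]w .$$
If $u\in L^2(I;W^{s_*+\beta,2})$, then $w\in L^2(I;W^{2j+1/2+\beta,2})$. Apart from $\Delta^jN\in L^2_TL^2$, the drift $F$ contains at most $2j+2\beta$ derivatives of $w$. This proves (a).

The commutator $[\Delta^j,X]$ has order at most $2j$, so $[\Delta^j,X]w\in L^2_TW^{1,2}$. By (\ref{ell1}) and (\ref{ell2}), $\ell_\varepsilon(G)$ converges in $L^2(0,T)$ to $\gamma=-\ell([\Delta^j,X]w)$. To compute this, let $f\in\mathscr E$ and $p_f=\partial_\nn f$. Then $f=-p_fd+O(d^2)$, and so
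$$Xf=\partial_\nn\chi\,\partial_\iota f-\partial_\iota\chi\,\partial_\nn f=d^{2j}\left(2j\mu p_f'-\mu'p_f\right)+O(d^{2j+1}).$$
As $X\Delta^jf=0$ on $\partial\OO$, it follows that $[\Delta^j,X]f=(2j)!\,(2j\mu p_f'-\mu'p_f)$ there. After an integration by parts along $\partial\OO$,
$$-\ell([\Delta^j,X]f)=(2j)!\int_{\partial\OO}\left(2j(\varphi\mu)'+\varphi\mu'\right)\partial_\nn f .$$
This extends by density to $f\in E^{2j+1}$. Since $w\in C_TW^{2,2}$, the right side with $f=w_t$ is a continuous adapted representative of $\gamma$. Its initial value is
$$\gamma_0=(2j)!\int_{\partial\OO}\varphi\left(\mu'p-2j\mu p'\right)=(2j)!\int_{\partial\OO}\varphi\,p^{2j+1}\left(\mu p^{-2j}\right)' .$$
Choose $\mu$ so that $(\mu p^{-2j})'\not\equiv0$, and then $\varphi$ so that $\gamma_0\ne0$. This proves (b).
\end{proof}

\subsection{Other Boundary Conditions}

We now take $\beta=1$ and impose either the no-slip condition $u=0$ on $\partial\OO$, or (\ref{navier}) with a general $\alpha\in C^2(\partial\OO)$. In (\ref{ito}), $A$ now stands for $-\PP\Delta$ acting on $W^{2,2}$.

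\begin{definition}
A local strong solution is a pair $(u,\tau)$, where $\tau\le T$ is a stopping time and $u$ is a progressively measurable process with paths in $C([0,\tau];L^2_\sigma)\cap L^2([0,\tau];W^{2,2})$. It is required to start from $u_0$, to satisfy the boundary condition for almost every $t\le\tau$, and to satisfy (\ref{ito}) in $L^2_\sigma$ up to time $\tau$.
\end{definition}

\begin{theorem}\label{other}
Impose the no-slip condition, or (\ref{navier}) with $\alpha\not\equiv2\kappa$. In any given open ball in $\OO$ there are smooth, compactly supported, divergence-free fields $u_0$ and $\xi$ such that every local strong solution $(u,\tau)$ has the following property.
\begin{enumerate}
\item In the no-slip case, $\tau=0$ almost surely.
\item In the Navier case, $\int_0^\tau\norm{u_t}_{W^{5/2,2}}^2dt=\infty$ almost surely on $\{\tau>0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
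In the no-slip case let $\vartheta=0$ and let $\mathbf h\in C^2(\bar\OO;\R^2)$ extend $\iota$. In the Navier case let $\vartheta=1$ and let $\mathbf h$ extend $(2\kappa-\alpha)\iota$. Choose $\varphi\not\equiv0$ supported in a proper closed arc of a boundary component on which $\mathbf h\cdot\iota\neq0$. Then $\zeta=\varphi\,\mathbf h\cdot\iota$ satisfies $\zeta'\not\equiv0$. The harmonic function $q$ of Lemma \ref{nonlocal} is thus non-constant, and so $\nabla q(x_0)\ne0$ at some point $x_0$ of the ball. Take $u_0=\nabla^\perp\psi$, where $\psi$ is smooth with compact support in the ball and $\nabla\Delta\psi(x_0)=\nabla q(x_0)$. Then take $\xi=\nabla^\perp\chi$, where $\chi$ is a bump function near $x_0$ such that
\begin{equation}\label{nonzero}
\int_\OO\chi\,\nabla q\cdot\nabla\curl u_0\ne0 .
\end{equation}
Let $U$ be disjoint from the support of $\chi$.

Let $(u,\tau)$ be a local strong solution, with vorticity $w$. Agmon's Inequality and interpolation give $\norm{\LL_uu}\le c\norm{u}\norm{u}_{W^{2,2}}$, so $\ba\in L^2([0,\tau];L^2)$. Define
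$$\Psi_t=\vartheta w_{t\wedge\tau}-\mathbf h\cdot u_{t\wedge\tau}.$$
By the boundary condition, $\ell(\Psi_t)=0$ for almost every $t\le\tau$. In $U$ we have $d\Psi=F\,dt+G\,dW$ with
$$F=\mathbf 1_{[0,\tau]}\left(\vartheta(\nu\Delta w-\LL_uw)-\mathbf h\cdot\ba\right),\qquad G=\mathbf 1_{[0,\tau]}\,\mathbf h\cdot\GG u\in L^2_TW^{1,2}.$$
By (\ref{ell1}) and Lemma \ref{nonlocal}, $\ell_\varepsilon(G)$ converges in $L^2(0,T)$ to
$$\gamma_t=-\mathbf 1_{[0,\tau]}(t)\inner{w_t}{\nabla\chi\cdot\nabla q}=\mathbf 1_{[0,\tau]}(t)\inner{u_t}{\nabla^\perp(\nabla\chi\cdot\nabla q)} .$$
This is continuous on $[0,\tau]$, and $\gamma_0\ne0$ by (\ref{nonzero}). So on $\{\tau>0\}$ there is an interval $I\subset(0,\tau)$ with rational endpoints on which $\gamma$ has no zero. By Lemma \ref{trace}, applied to all rational intervals, almost surely $\Gamma_I$ does not occur for such an $I$.

In the no-slip case, $\Psi\in L^2([0,\tau];W^{2,2})$ and $F\in L^2_TL^2$. So $\Gamma_I$ occurs whenever $I\subset(0,\tau)$, which forces $\tau=0$ almost surely.

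In the Navier case, suppose that $u\in L^2([0,\tau];W^{5/2,2})$. Then $\Psi\in L^2([0,\tau];W^{3/2,2})$ and $\Delta w\in L^2([0,\tau];W^{-1/2,2})$. Moreover
$$\norm{\LL_uw}_{W^{-1/2,2}}\le c\norm{\LL_uw}_{L^{4/3}}\le c\norm{u}\norm{\nabla w}_{L^4}\le c\norm{u}\norm{u}_{W^{5/2,2}} .$$
Hence $\Gamma_I$ again occurs whenever $I\subset(0,\tau)$. So the supposition fails almost surely on $\{\tau>0\}$.
\end{proof}

\begin{remark}
By the second item, the solutions of \cite{Gnavier} cannot in general be improved to $L^2_tW^{3,2}$ unless $\alpha=2\kappa$. We do not claim that the exponents in Theorem \ref{other} are the exact fractional thresholds for those boundary conditions.
\end{remark}

\section{Appendix: Variational Solutions of SPDEs}\label{sec appendix}

Let $\mathscr V\hookrightarrow\mathscr H\hookrightarrow\mathscr V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:\mathscr V\to\mathscr V^*$ and $(\mathcal B_i):\mathscr V\to\ell^2(\mathscr H)$ be bounded linear operators such that, for some $c_0,c_1>0$,
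\begin{equation}\label{coercive}
2\inner{\mathcal Av}{v}_{\mathscr V^*\times\mathscr V}+\sum_i\norm{\mathcal B_iv}_{\mathscr H}^2\le-c_0\norm{v}_{\mathscr V}^2+c_1\norm{v}_{\mathscr H}^2,\qquad v\in\mathscr V .
\end{equation}
We consider the following equation in $\mathscr V^*$:
\begin{equation}\label{abstracteq}
dv=\left(\mathcal Av+\Phi(v,v)+f\right)dt+\sum_i\left(\mathcal B_iv+g_i\right)dW^i .
\end{equation}

\begin{theorem}\label{abstract}
Assume one of the following:
\begin{enumerate}
\item $\Phi=0$, $f\in L^2_T\mathscr V^*$ and $(g_i)\in L^2_T\ell^2(\mathscr H)$;
\item $f=0$, $g_i=0$, and $\Phi:[\mathscr H,\mathscr V]_{1/2}\times[\mathscr H,\mathscr V]_{1/2}\to\mathscr V^*$ is a bounded bilinear map with $\inner{\Phi(v,v)}{v}_{\mathscr V^*\times\mathscr V}=0$ for all $v\in\mathscr V$.
\end{enumerate}
Then for every $\mathcal F_0$-measurable $v_0:\Omega\to\mathscr H$, equation (\ref{abstracteq}) has a solution in $C_T\mathscr H\cap L^2_T\mathscr V$ starting from $v_0$, and it is unique up to indistinguishability.
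\end{theorem}

\begin{proof}
This is a special case of \cite[Theorems 3.3 and 3.4]{AVvar}. In the second case, Assumption 3.1 of that paper holds with its parameters $\rho_1=1$ and $\beta_1=\frac34$. The first case is the classical linear theory. There one first cuts off $f$ and $g$ at the time when the sum of their $L^2$ norms in time reaches $R$, and then lets $R\to\infty$ using uniqueness.
\end{proof}

\end{document}
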